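# A short proof of Georgescu's theorem on the C\*-algebra of quantum field Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgescu described the quotient by the compact operators of the C\*-algebra generated on Fock space by the operators $\phi(u_1)\cdots\phi(u_k)\Gamma(A)$, where $A$ is a strict contraction in an abelian one-particle algebra $\mathcal O$. We deduce his theorem from two elementary inequalities, both obtained from the operation of adding one particle. The proof treats bosons and fermions together. It applies to every C\*-algebra $\mathcal O$, abelian or not, that contains no nonzero compact operator, and this condition is necessary.

## 1. Introduction

Let $\mathcal H$ be a complex Hilbert space and $\Gamma$ its symmetric or antisymmetric Fock space. Denote the field operators by $\phi(u)$ and the second quantization of $A$ by $\Gamma(A)$. For $U=(u_1,\dots,u_k)\in\mathcal H^k$, $k\ge0$, put $\phi(U)=\phi(u_1)\cdots\phi(u_k)$. For a C\*-algebra $\mathcal O\subset B(\mathcal H)$, let

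$$
\mathscr F=C^*\big(\phi(U)\Gamma(A)\ :\ U\text{ arbitrary},\ A\in\mathcal O,\ \|A\|<1\big)\subset B(\Gamma).
$$

We write $K(\cdot)$ for the compact operators and $\mathcal O\otimes\mathscr F\subset B(\mathcal H\otimes\Gamma)$ for the spatial tensor product.

**Theorem.** *Suppose that $\mathcal O\cap K(\mathcal H)=\{0\}$. Then there is a unique $*$-homomorphism $\mathcal P:\mathscr F\to\mathcal O\otimes\mathscr F$ such that*

$$
\mathcal P\big(\phi(U)\Gamma(A)\big)=A\otimes\phi(U)\Gamma(A)
$$

*for all $U$ and all $A\in\mathcal O$ with $\|A\|<1$. Its kernel is $K(\Gamma)$, so it induces an embedding*

$$
\mathscr F/K(\Gamma)\hookrightarrow\mathcal O\otimes\mathscr F .
$$

*Conversely, if such a homomorphism with kernel $K(\Gamma)$ exists, then $\mathcal O\cap K(\mathcal H)=\{0\}$.*

### Previous results

Georgescu [1, Theorem 1.1] proved the direct statement when $\mathcal O$ is abelian and its strong closure contains no nonzero finite rank projection. He used it to compute essential spectra and to prove Mourre estimates for massive quantum field models. The result is restated with equivalent hypotheses in the introduction of [2]. I know of no proof other than the original one.

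That proof [1, §§3–6] has five stages.

1. It develops a structure theory for $\mathscr F$ in terms of Weyl algebras.
2. It treats $\mathcal O=\mathbb C1$ by an inductive limit.
3. It treats finite-dimensional $\mathcal O$ by tensor factorization, nuclearity and a theorem on ideals in tensor products.
4. It passes to the von Neumann algebra generated by $\mathcal O$ and takes a second inductive limit.
5. It adapts the argument to fermions.

### What is new

The proof below uses none of these stages. Let $\|\cdot\|_{\rm e}$ denote the essential norm, that is, the distance to the compact operators. If $T$ is a polynomial in the generators and their adjoints, and $S$ is its intended image, we show directly that

$$
\|S\|\le\|T\|_{\rm e},\qquad \|p_nTp_n\|_{\rm e}\le\sqrt n\,\|S\|,
$$

where $p_n$ projects onto the states with at most $n$ particles. The first inequality shows that $\mathcal P$ exists and kills the compact operators. The second shows that it kills nothing else. Besides the basic formulas of Fock space, we need only the fact that an injective $*$-homomorphism between C\*-algebras is isometric.

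The statement is also stronger. Georgescu's hypothesis implies ours: if $0\ne A\in\mathcal O$ is compact, then the spectral projection of $A^*A$ at $\|A\|^2$ is a nonzero finite rank projection in $\mathcal O$. Two examples covered here but not in [1] are:

- the noncommutative algebra $C_0(\mathbb R^d;M_2(\mathbb C))$ on $L^2(\mathbb R^d;\mathbb C^2)$;
- $C[0,1]$ acting by multiplication on $\ell^2(\mathbb Q\cap[0,1])$, whose strong closure contains rank one projections.

### Credit for ideas

Skandalis observed that $\mathcal P$ can be evaluated by adding a particle whose state tends weakly to zero; see [1, Remarks 4.5 and 5.8]. This is the idea behind our first inequality. Buchholz [3] uses a related clustering argument for the resolvent algebra. Our map $M$ is, up to a sign, the one-particle part of the identification operator of scattering theory [4, 5], and Lemma 2 is an algebraic form of the pull-through formula. No result of these papers is used in the proof.

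## 2. Fock space notation

We use the standard conventions of [6, §5.2]. Inner products are linear in the second variable. Put $\varepsilon=1$ for bosons and $\varepsilon=-1$ for fermions, and let $\Pi_m$ be the orthogonal projection of $\mathcal H^{\otimes m}$ onto the space $\Gamma^m$ of symmetric, respectively antisymmetric, tensors. Then $\Gamma=\bigoplus_{m\ge0}\Gamma^m$, with $\Gamma^0=\mathbb C\Omega$. For $\psi\in\Gamma^m$,

$$
N\psi=m\psi,\qquad \Gamma(A)\psi=A^{\otimes m}\psi,\qquad a^*(u)\psi=\sqrt{m+1}\;\Pi_{m+1}(u\otimes\psi).
$$

The adjoint of $a^*(u)$ is $a(u)$, and $\phi(u)=a(u)+a^*(u)$. On $\Gamma_{\rm fin}=\bigcup_np_n\Gamma$ we have the usual relations

$$
\phi(u)a^*(g)=\varepsilon\,a^*(g)\phi(u)+\langle u,g\rangle,\qquad \Gamma(A)a^*(g)=a^*(Ag)\Gamma(A).\tag{1}
$$

An orthonormal basis $(e_i)$ of $\mathcal H$ gives the orthonormal occupation number basis $|\alpha\rangle$ of $\Gamma$. Here $\alpha=(\alpha_i)$ is a finitely supported family of nonnegative integers, with $\alpha_i\le1$ for fermions. If $\alpha+\delta_i$, obtained by raising $\alpha_i$ by one, is again such a family, then

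$$
a^*(e_i)|\alpha\rangle=\pm\sqrt{\alpha_i+1}\;|\alpha+\delta_i\rangle.\tag{2}
$$

For a finite-dimensional subspace $E\subset\mathcal H$, let $\Gamma_E\subset\Gamma$ be the Fock space over $E$. The spaces $p_n\Gamma_E$ are finite-dimensional. Their union $\mathcal D$, over all $n$ and $E$, is the span of the vectors $a^*(u_1)\cdots a^*(u_k)\Omega$. It is dense and invariant under all $\phi(u)$ and $\Gamma(A)$. Since $2a^*(u)=\phi(u)-i\phi(iu)$, it is also spanned by the vectors $\phi(U)\Omega$.

If $U$ has length $k$, the generator $G=\phi(U)\Gamma(A)$ maps $\Gamma^m$ into $p_{m+k}\Gamma$ with norm at most $C_U(m+1)^{k/2}\|A\|^m$. These bounds are summable in $m$, so $G$ is bounded and is the norm limit of the operators $p_{m+k}Gp_m$. Hence

$$
\|T-p_nTp_n\|\to0\quad\text{as }n\to\infty,\qquad\text{for every }T\in\mathscr F,\tag{3}
$$

because the operators with this property form a C\*-algebra containing the generators.

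## 3. Proof of the theorem

Let $\mathscr G$ be the $*$-subalgebra of $\mathscr F\oplus(\mathcal O\otimes\mathscr F)$ generated algebraically by the pairs $\big(\phi(U)\Gamma(A),\ A\otimes\phi(U)\Gamma(A)\big)$. Each element $(T,S)$ of $\mathscr G$ is given by finite sums

$$
T=\sum_jT_j,\qquad S=\sum_jA_j\otimes T_j.\tag{4}
$$

Here $T_j$ acts on $\Gamma_{\rm fin}$ as a scalar multiple of a product of factors $\phi(u)$ and $\Gamma(A)$, and $A_j\in\mathcal O$ is the product of the corresponding operators $A$, in the same order.

### Adding one particle

Put $b(g)=a^*(g)\varepsilon^N$, and define $M$ on $\bigcup_n\mathcal H\otimes p_n\Gamma$ by

$$
M(g\otimes\psi)=b(g)\psi .
$$

In other words, $M=\varepsilon^m\sqrt{m+1}\,\Pi_{m+1}$ on $\mathcal H\otimes\Gamma^m$. In particular, $M$ is bounded on each $\mathcal H\otimes p_n\Gamma$, and for all $x$ in its domain

$$
\|p_nMx\|\le\sqrt n\,\|x\|.\tag{5}
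$$

**Lemma 1.** *Let $E\subset\mathcal H$ be finite-dimensional and let $n\ge0$.*

*(a) $M$ is isometric on $E^\perp\otimes p_n\Gamma_E$.*

*(b) Every $\psi\in p_n\Gamma\ominus p_n\Gamma_E$ equals $Mx$ for some $x\in E^\perp\otimes p_n\Gamma$ with $\|x\|\le\|\psi\|$.*

*Proof.* Choose an orthonormal basis $(e_i)_{i\in I}$ of $E$ and complete it to one of $\mathcal H$.

(a) The vectors $e_i\otimes|\alpha\rangle$, with $i\notin I$, $\operatorname{supp}\alpha\subset I$ and $\sum_l\alpha_l\le n$, form an orthonormal basis of $E^\perp\otimes p_n\Gamma_E$. By (2), their images are $\pm|\alpha+\delta_i\rangle$. These are orthonormal, since $\alpha+\delta_i$ determines $i$ and $\alpha$.

(b) Write $\psi=\sum_\beta c_\beta|\beta\rangle$. For each $\beta$ that occurs, we can choose an index $i\notin I$ with $\beta_i\ge1$. By (2), $|\beta\rangle=Mx_\beta$ with

$$
x_\beta=\pm\beta_i^{-1/2}\,e_i\otimes|\beta-\delta_i\rangle .
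$$

The $x_\beta$ are mutually orthogonal and have norm at most one. Take $x=\sum_\beta c_\beta x_\beta$. ∎

**Lemma 2.** *For each $(T,S)\in\mathscr G$ there is a finite-dimensional $E\subset\mathcal H$ such that*

$$
TMx=MSx\qquad\text{for all }n\text{ and all }x\in E^\perp\otimes p_n\Gamma.\tag{6}
$$

*Proof.* Since $\phi(u)\varepsilon^N=\varepsilon^{N+1}\phi(u)$, the relations (1) become, for both statistics,

$$
\phi(u)b(g)=b(g)\phi(u)+\langle u,g\rangle\varepsilon^N,\qquad \Gamma(A)b(g)=b(Ag)\Gamma(A).
$$

Move $b(g)$ from right to left through the factors of $T_j$. A factor $\Gamma(A)$ multiplies the argument of $b$ by $A$. A factor $\phi(u)$ produces an extra term with coefficient $\langle u,Bg\rangle$, where $B$ is the product of the operators $A$ passed so far. Let $E$ be the span of the finitely many vectors $B^*u$ arising in this way, for all $j$. If $g\perp E$, all extra terms vanish, so

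$$
T_jb(g)=b(A_jg)T_j\quad\text{on }\Gamma_{\rm fin}.
$$

Summing over $j$ gives (6) for $x=g\otimes\psi$. The general case follows by linearity and continuity, as both sides of (6) are bounded on $\mathcal H\otimes p_n\Gamma$. ∎

### The two inequalities

**Proposition.** *Suppose that $\mathcal O\cap K(\mathcal H)=\{0\}$. For all $(T,S)\in\mathscr G$ and $n\ge0$,*

$$
\|S\|\le\|T\|_{\rm e},\tag{7}
$$

$$
\|p_nTp_n\|_{\rm e}\le\sqrt n\,\|S\|.\tag{8}
$$

*Proof.* Write $(T,S)$ as in (4) and take $E$ from Lemma 2.

We first prove (8). For $\psi\in p_n\Gamma\ominus p_n\Gamma_E$, choose $x$ as in Lemma 1(b). By (6) and (5),

$$
\|p_nT\psi\|=\|p_nMSx\|\le\sqrt n\,\|S\|\,\|\psi\|.
$$

Since $p_n\Gamma_E$ is finite-dimensional, (8) follows.

To prove (7), let $L\subset\mathcal D$ be a finite-dimensional subspace, with orthogonal projection $P_L$. Enlarging $E$ preserves (6), so we may assume that $L$ and all $T_jL$ lie in $L'=p_m\Gamma_E$ for some $m$. Let $V:\mathcal H\otimes\Gamma\to\Gamma$ equal $M$ on $E^\perp\otimes L'$ and zero on its orthogonal complement. By Lemma 1(a), $V$ is a partial isometry with initial space $E^\perp\otimes L'$.

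The closed subspace

$$
\mathcal H_0=\{g\in E^\perp:\ A_jg\in E^\perp\text{ for all }j\}
$$

has finite codimension in $\mathcal H$. If $x\in\mathcal H_0\otimes L$, then both $x$ and $Sx$ lie in $E^\perp\otimes L'$. So (6) reads $TVx=VSx$, which gives $Sx=V^*TVx$. Thus $(S-V^*TV)(1\otimes P_L)$ has finite rank, and

$$
\|S(1\otimes P_L)\|_{\rm e}\le\|T\|_{\rm e}.
$$

Now $S(1\otimes P_L)=\sum_jA_j\otimes T_jP_L$ belongs to $\mathcal O\otimes B(L')$, a C\*-algebra of finite matrices over $\mathcal O$. This algebra contains no nonzero compact operator, because the entries of a compact matrix are compact. The quotient map to the Calkin algebra is therefore injective on it, and hence isometric. Consequently

$$
\|S(1\otimes P_L)\|=\|S(1\otimes P_L)\|_{\rm e}\le\|T\|_{\rm e}.
$$

The union of the spaces $\mathcal H\otimes L$ is dense in $\mathcal H\otimes\Gamma$, so (7) follows. ∎

### Conclusion of the proof

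By (7), $\|S\|\le\|T\|$ for all $(T,S)\in\mathscr G$. Hence $\mathscr G$ is the graph of a contractive $*$-homomorphism defined on a dense $*$-subalgebra of $\mathscr F$. Its continuous extension is the required map $\mathcal P$, which is unique because its values on the generators are prescribed.

By continuity, (7) and (8) hold for every $T\in\mathscr F$, with $S=\mathcal P(T)$. If $T$ is compact, then $\mathcal P(T)=0$ by (7). If $\mathcal P(T)=0$, then every $p_nTp_n$ is compact by (8), so $T$ is compact by (3). Thus $\ker\mathcal P=\mathscr F\cap K(\Gamma)$.

Since $\Gamma(0)=|\Omega\rangle\langle\Omega|$, the algebra $\mathscr F$ contains the rank one operators

$$
\big(\phi(U)\Gamma(0)\big)\big(\phi(U')\Gamma(0)\big)^*=|\phi(U)\Omega\rangle\langle\phi(U')\Omega| .
$$

The vectors $\phi(U)\Omega$ span the dense space $\mathcal D$. So $K(\Gamma)\subset\mathscr F$ and $\ker\mathcal P=K(\Gamma)$.

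For the converse, suppose that $A\in\mathcal O$ is compact and $0<\|A\|<1$. Then $\Gamma(A)$ is compact, being a direct sum of compact operators whose norms tend to zero. But $A\otimes\Gamma(A)\neq0$, so no homomorphism with the prescribed values can vanish on $K(\Gamma)$. ∎

## 4. Two variants

Two other forms of the theorem are used in [1]. Both follow under the sole hypothesis $\mathcal O\cap K(\mathcal H)=\{0\}$.

**Weyl generators** (compare [1, Theorem 5.4]). *For bosons, $\mathscr F$ is also generated by the operators $e^{i\phi(u)}\Gamma(A)$ with $u\in\mathcal H$, $A\in\mathcal O$, $\|A\|<1$, and*

$$
\mathcal P\big(e^{i\phi(u)}\Gamma(A)\big)=A\otimes e^{i\phi(u)}\Gamma(A).
$$

*Proof.* On $\Gamma^m$, the operator $\phi(u)^k$ has norm at most $(2\|u\|)^k\sqrt{(m+k)!/m!}$. Choose $r$ with $\|A\|<r<1$. Using $\binom{m+k}{k}r^{2m}(1-r^2)^k\le1$ and summing over $m$, we get $\|\phi(u)^k\Gamma(A)\|\le C^{k+1}\sqrt{k!}$, with $C$ independent of $k$. Hence

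$$
e^{it\phi(u)}\Gamma(A)=\sum_{k\ge0}\frac{(it)^k}{k!}\,\phi(u)^k\Gamma(A)
$$

converges in norm for all real $t$. So these operators belong to $\mathscr F$ and have the stated images. Differentiation at $t=0$ recovers each $\phi(u)^k\Gamma(A)$. Finally, polarization and the commutation relations express every $\phi(U)$ as a linear combination of powers $\phi(u)^k$. ∎

**Particle number cutoff** (compare [1, Proposition 11.1]). *For $n\ge1$, $\mathscr F_n=p_n\mathscr Fp_n$ is a subalgebra of $\mathscr F$, and $\mathcal P$ induces an embedding*

$$
\mathscr F_n/K(p_n\Gamma)\hookrightarrow\mathcal O\otimes\mathscr F_{n-1}.
$$

*Proof.* Let $q_m$ be the projection onto $\Gamma^m$, with $q_m=0$ for $m<0$. The algebra $\mathscr F$ is generated by the operators $G=X\Gamma(A)$, where $X$ is a monomial in creation and annihilation operators. Comparing Fourier coefficients in

$$
\mathcal P\big(X\Gamma(zA)\big)=zA\otimes X\Gamma(zA),\qquad|z|=1,
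$$

gives $Gq_m\in\mathscr F$ and $\mathcal P(Gq_m)=A\otimes Gq_{m-1}$. Moreover $q_mG=Gq_{m-d}$, where $d$ is the change in particle number caused by $X$. Therefore

$$
Tq_m\in\mathscr F,\qquad\mathcal P(Tq_m)=\mathcal P(T)(1\otimes q_{m-1})
$$

for $T=G$ and $T=G^*$, and hence for all $T\in\mathscr F$. Taking adjoints and summing over $m$, we obtain $p_nTp_n\in\mathscr F$ and

$$
\mathcal P(p_nTp_n)=(1\otimes p_{n-1})\,\mathcal P(T)\,(1\otimes p_{n-1}).
$$

So $\mathcal P$ maps $\mathscr F_n$ into $\mathcal O\otimes\mathscr F_{n-1}$, with kernel $\mathscr F_n\cap K(\Gamma)=K(p_n\Gamma)$. ∎
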